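\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[The Lazard correspondence in class $p$]{Counting $p$-groups by Lie rings:\\ the Lazard correspondence in nilpotency class $p$}
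\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the following problem: up to which order are finite $p$-groups counted, class by class, by nilpotent Lie rings? The Lazard correspondence shows that they are up to order $p^p$. We prove that they still are in order $p^{p+1}$, for every prime $p$, through a bijection that preserves the order of the automorphism group. For every odd $p$ this is the exact limit: in order $p^{p+2}$ and class $p$ there are strictly fewer groups than Lie rings. We also prove that $(p-1)$-Engel $p$-groups of class at most $p$, of any exponent, are in bijection with the analogous Lie rings. Finally, with no bound on the class, groups whose relations lie in $p-1$ consecutive layers of the Zassenhaus filtration are in bijection with the analogous restricted Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}

A finite $p$-group and a nilpotent Lie ring of $p$-power order have several numerical invariants in common: the order, the minimal number of generators, the orders of the terms $\gamma_i$ of the lower central series, and the order of the automorphism group. A bijection between isomorphism classes of groups and of Lie rings will be called a \emph{numerical correspondence} if it preserves all of these. We write $f(p^n,c)$ for the number of groups of order $p^n$ and class exactly $c$, and $\ell(p^n,c)$ for the number of such Lie rings. Brackets are left-normed, and $[y,{}_k\,x]=[y,x,\ldots,x]$ with $k$ copies of $x$. A group or Lie ring is $k$-Engel if $[y,{}_k\,x]$ is always trivial.

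\subsection{Origin of the problem: the enumeration of $p$-groups}
Higman \cite{Higman} asked how the number of groups of order $p^n$ depends on $p$. The modern determinations of this number \cite{NOV,OV,LV} classify Lie rings and then appeal to the following theorem, see \cite{Lazard} and \cite[Chapter~10]{Khukhro}.

\begin{fact}[Lazard]\label{fact:lazard}
The Baker--Campbell--Hausdorff formula gives an equivalence between nilpotent Lie rings of $p$-power order and class less than $p$, and finite $p$-groups of class less than $p$. Corresponding objects have the same underlying set, the same automorphisms and the same lower central series. Subrings correspond to subgroups and ideals to normal subgroups.
\end{fact}

This is a numerical correspondence, and it covers all groups of order $p^n$ with $n\le p$. In degree $p$ the formula has $p$ in its denominators, so the groups of order $p^{p+1}$ and maximal class are out of its reach. Nevertheless, Newman, O'Brien and Vaughan-Lee \cite{NOV} found that one formula counts both the groups and the nilpotent Lie rings of order $p^6$ for all $p\ge5$, including $p=5$. We have not seen the resulting question stated as a formal conjecture, but it is the first one left open by Fact~\ref{fact:lazard}.

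\begin{question}\label{q:main}
Does this coincidence occur in order $p^{p+1}$ for every prime $p$? In which order does the equality $f=\ell$ first fail?
\end{question}

\subsection{The boundary case}
We answer the first part for all primes and the second part for all odd primes.

\begin{theorem}\label{thm:A}
Let $p$ be a prime.
\begin{enumerate}
\item For $n\le p+1$ there is a numerical correspondence between the groups of order $p^n$ and the nilpotent Lie rings of order $p^n$. In particular $f(p^n,c)=\ell(p^n,c)$ for all $c$.
\item If $p$ is odd, then $f(p^{p+2},p)<\ell(p^{p+2},p)$.
\end{enumerate}
\end{theorem}

For example, Lee and Vaughan-Lee \cite{LV} give a formula for the number of Lie rings of order $p^8$ and maximal class, for $p\ge5$, and deduce that it counts the groups for $p\ge11$. By Theorem~\ref{thm:A} it also counts the groups for $p=7$.

An Engel identity removes the restriction on the order.

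\begin{theorem}\label{thm:B}
There is a numerical correspondence, preserving the exponent, between finite $(p-1)$-Engel $p$-groups of class at most $p$ and $(p-1)$-Engel Lie rings of $p$-power order and class at most $p$.
\end{theorem}

In Section~\ref{sec:window} we remove the restriction on the class, for groups whose relations are concentrated in $p-1$ consecutive degrees (Theorem~\ref{thm:C}). A special case is that groups with trivial $(p+1)$-th Zassenhaus subgroup are counted by restricted Lie algebras.

\subsection{Earlier work and method}
Glauberman \cite{Glauberman} extended part of Fact~\ref{fact:lazard} to products of normal subgroups of class less than $p$. Gonz\'alez-S\'anchez \cite{GS} matched suitable normal subgroups with ideals in saturable pro-$p$ groups, and our Lemma~\ref{lem:ideals} is a statement of this kind. The comparison of normal subgroups with ideals for counting purposes, at large primes, goes back to Grunewald, Segal and Smith \cite{GSS}. Describing isomorphism classes as orbits on relation subgroups is the method of Higman \cite{Higman} and of $p$-group generation \cite{OBrien}. Relations lying in a single layer of a central series are the classical setting of \cite{Higman,BK}. Groups with trivial $(p+1)$-th Zassenhaus subgroup are studied by Tuzzolo \cite{Tuzzolo} in connection with the modular isomorphism problem.

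We do not try to put a Lie structure on the underlying set of a given group. We work with the free objects of class $p$, and show that groups and Lie rings are defined by the \emph{same} set of relation ideals. Two different automorphism groups act on this set. Their actions differ by a cocycle, which vanishes when a certain affine space of $p$-maps has a fixed point.

\subsection{Current state of knowledge}
The table compares groups with Lie rings.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Range & Comparison & Reference\\ \hline
class $<p$ & $f=\ell$ & Lazard\\
order $p^{p+1}$, class $p$ & $f=\ell$ & Theorem~\ref{thm:A}(1)\\
order $p^{p+2}$, class $p$, $p$ odd & $f<\ell$ & Theorem~\ref{thm:A}(2)\\
class $p$, $(p-1)$-Engel & equal numbers & Theorem~\ref{thm:B}\\ \hline
\end{tabular}
\end{center}

Our bijections are between isomorphism classes, and we do not claim that they come from functors. We also do not compare the groups and Lie rings of order $p^{p+2}$ and class $p+1$. Thus Theorem~\ref{thm:A}(2) concerns the count class by class, and does not compare the total numbers of that order.

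\section{The free objects: one set of relations, two automorphism groups}\label{sec:free}

\subsection{The Baker--Campbell--Hausdorff formula in degree $p$}
Write $\log(e^xe^y)=H(x,y)=\sum_j H_j(x,y)$, with $H_j$ homogeneous of degree $j$. In the free associative $\F_p$-algebra put
\[\Lambda(x,y)=(x+y)^p-x^p-y^p.\]

\begin{fact}\label{fact:bch}
\begin{enumerate}
\item \textup{(Jacobson \cite[V.7]{Jacobson})} We have $\Lambda=\sum_{i=1}^{p-1}\Lambda_i$, where $i\Lambda_i$ is the coefficient of $t^{i-1}$ in $(\ad(tx+y))^{p-1}(x)$.
\item The Lie polynomials $H_1,\ldots,H_{p-1}$ and $pH_p$ have $p$-integral coefficients, and $pH_p\equiv\Lambda\pmod p$.
\end{enumerate}
\end{fact}

Part (2) is classical. Comparing terms of degree $p$ in $e^xe^y=e^H$ gives $p!\,H_p\equiv x^p+y^p-(x+y)^p$, and $(p-1)!\equiv-1$. By (1) and interpolation in $t$, $\Lambda$ is a linear combination of the Engel brackets $[x,{}_{p-1}\,(tx+y)]$ with $t\in\F_p$. Its component of degree one in $y$ is $\pm[y,{}_{p-1}\,x]$.

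Fix $d\ge1$. Let $\fL=\fL_1\oplus\cdots\oplus\fL_p$ be the free nilpotent Lie $\Z_p$-algebra of class $p$ on $X_1,\ldots,X_d$. Put
\[\fL'=\fL_{\ge2},\qquad \fM=p\fL+\fL',\qquad \fL^+=\fL+p^{-1}\fL_p,\qquad V=\fL/\fM\cong\F_p^d.\]
For $u\in\fL\otimes\Q_p$ we write $u_1$ for the component of degree one. A bracket of weight $p$ depends only on the degree-one components of its entries.

The operation $u*v=H(u,v)$ makes $\fL\otimes\Q_p$ a group, in which the $t$-th power of $u$ is $tu$. Let $P$ be the closed subgroup generated by $X_1,\ldots,X_d$. The following is the pro-$p$ form of the theorem of Magnus and Witt, see \cite[Chapter~5]{MKS} and \cite[Chapter~9]{Khukhro}.

\begin{fact}\label{fact:magnus}
The group $P$ is the free pro-$p$ group of class $p$ on $X_1,\ldots,X_d$. Elements of $\gamma_i(P)$ have no components of degree less than $i$, and the component of degree $i$ induces an isomorphism $\gamma_i(P)/\gamma_{i+1}(P)\to\fL_i$. A group commutator of weight $p$ equals the Lie bracket with the same entries.
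\end{fact}

Conjugation by $g$ is $\exp(\pm\ad g)$. Since $(\ad g)^p=0$, this series has no denominator divisible by $p$.

\begin{lemma}\label{lem:lattice}
As subsets of $\fL\otimes\Q_p$ we have
\[P+p^{-1}\fL_p=\fL^+,\qquad \gamma_i(P)=\fL_{\ge i}\quad(i\ge2),\qquad \Phi(P)=\fM.\]
\end{lemma}

\begin{proof}
The elements of $p^{-1}\fL_p$ are central, so $\fL^+$ is closed under $*$ by Fact~\ref{fact:bch}. Hence $P\subseteq\fL^+$. Suppose that $a\in\fL^+$ has lowest degree $i<p$. Choose $g\in\gamma_i(P)$ with the same component of degree $i$. Then $(-g)*a\in\fL^+$ has larger lowest degree. Iterating gives the first equality.

For $g,h\in P$, the conjugate of $g$ by $h$ is $g+u$ with $u\in\fL'$. The commutator $H(-g,g+u)$ lies in $\fL'$, because $H_p(-g,g+u)=H_p(-g_1,g_1)=0$. As $\fL'$ is closed under $*$, we get $\gamma_i(P)\subseteq\fL_{\ge i}$ for $i\ge2$. The same successive approximation, now continued through degree $p$, gives equality.

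Finally $\fM$ is closed under $*$, since $H_p(u,v)\in\fL_p$ when $v_1\in p\fL_1$. It contains $\gamma_2(P)$ and all $p$-th powers, so $\Phi(P)\subseteq\fM$. The homomorphism $u\mapsto u_1$ maps both groups onto $p\fL_1$ with kernel $\fL'$, so they are equal.
\end{proof}

\subsection{Normal subgroups and ideals}

\begin{lemma}\label{lem:ideals}
A closed subset $K\subseteq\fM$ is a normal subgroup of $P$ if and only if it is an ideal of $\fL$. In that case $v*K=v+K$ for all $v\in\fM$.
\end{lemma}

\begin{proof}
We first show that, if $K$ is either a normal subgroup or an ideal, then
\begin{equation}\tag{$\dagger$}
c(u,v)\in K\qquad(u\in K,\ v\in\fM)
\end{equation}
for every homogeneous Lie polynomial $c$ of degree $p$ such that $pc$ has coefficients in $\Z_p$. Write $v_1=pb$ with $b\in\fL_1$. Then $c(u,v)$ is a $\Z_p$-combination of elements
\[p^{-1}[u,v,w_3,\ldots,w_p]=[u,b,w_3,\ldots,w_p],\qquad w_j\in\{u,v\}.\]
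These lie in $K$ if $K$ is an ideal. They are also the group commutators $[u,g,w_3,\ldots,w_p]$, where $g\in P$ has $g_1=b$, so they lie in $K$ if $K$ is normal. On $\fL_p$ the operations $*$ and $+$ agree, and $(\dagger)$ follows.

Let $K$ be an ideal, $u\in K$ and $v\in\fM$. The Lie polynomials $H(y,x)-y$ and $H(-y,y+x)$ vanish at $x=0$. Their components of degree less than $p$ are $p$-integral, and $(\dagger)$ applies to their components of degree $p$. Hence $v*u\in v+K$ and $(-v)*(v+u)\in K$, that is, $v*K=v+K$. In particular $K$ is a subgroup. It is invariant under $\exp(\ad g)$ for $g\in P$, so it is normal.

Conversely let $K$ be a normal subgroup. It is closed under $\Z_p$-powers, which are scalar multiples. Apply Lemma~\ref{lem:lattice} with two generators $x,y$. It gives an element $w=x+y+c(x,y)$ of the closed group generated by $x,y$, with $c$ as in $(\dagger)$. For $u,v\in K$ we have $w(u,v)\in K$, so
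\[u+v=w(u,v)*(-c(u,v))\in K.\]
Thus $K$ is a $\Z_p$-submodule. For $g\in P$ it is invariant under $E=\exp(\ad g)$, hence under $\ad g=\sum_{0<j<p}(-1)^{j-1}(E-1)^j/j$. By Lemma~\ref{lem:lattice} these operators exhaust $\ad\fL$.
\end{proof}

Let $\cI$ be the set of ideals of finite index in $\fL$ contained in $\fM$. For $I\in\cI$ put
\[G_I=P/I,\qquad L_I=\fL/I.\]
Every finite $p$-group of class at most $p$ with minimal number of generators $d$ is some $G_I$, and every such Lie ring is some $L_I$. By the two lemmas, $|G_I|=|L_I|$. Moreover for $i\ge2$ both $\gamma_i(G_I)$ and $\gamma_i(L_I)$ have order $|\fL_{\ge i}:I\cap\fL_{\ge i}|$, which depends only on $I\cap\fL'$.

\subsection{The two actions}
Let $A=\Aut(\fL)$ and $B=\Aut(P)$. An element of $A$, respectively $B$, is given by a $d$-tuple in $\fL$, respectively $P$, whose image in $V$ is a basis. Such a tuple defines a Lie automorphism of $\fL\otimes\Q_p$, and this automorphism preserves $*$. So we regard $A$ and $B$ as subgroups of $\Aut(\fL\otimes\Q_p)$. Both act on $\cI$.

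\begin{lemma}\label{lem:orbits}
We have $G_I\cong G_{I'}$ if and only if $I'\in BI$, and $L_I\cong L_{I'}$ if and only if $I'\in AI$. Moreover
\[|\Aut(G_I)|\cdot|BI|=|\GL_d(\F_p)|\cdot|\fM:I|^d=|\Aut(L_I)|\cdot|AI|.\]
\end{lemma}

\begin{proof}
The middle term counts the generating $d$-tuples of $G_I$, hence the epimorphisms $P\to G_I$. Any two epimorphisms differ by an element of $B$: lift the tuple of the first through the second. So their kernels form the orbit $BI$, and each kernel occurs $|\Aut(G_I)|$ times. The argument for $L_I$ is identical.
\end{proof}

Let $C$ be the abelian group of the automorphisms
\[u\mapsto u+c(u_1),\qquad c\in\Hom(\fL_1,p^{-1}\fL_p).\]
It is normalised by $A$ and $B$. It fixes $\fL'$ pointwise and preserves $\fM$, so it also acts on $\cI$, preserving indices. Let $C_0$ be the subgroup given by those $c$ with values in $\fL_p$. Then $C_0\subseteq A\cap B$.

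Call $\alpha\in A$ and $\beta\in B$ \emph{congruent} if $\alpha^{-1}\beta\in C$. By Lemma~\ref{lem:lattice}, every element of $A$ is congruent to an element of $B$, and conversely. Congruent automorphisms agree on $\fL'$ and on $V$.

Fix an ideal $J$ of the form $I\cap\fL'$ with $I\in\cI$, and let $\cI_J=\{I\in\cI: I\cap\fL'=J\}$. The orbits $AJ$ and $BJ$ are equal. The stabilisers $A_J$ and $B_J$ have the same image $\Gamma_J$ in $\GL(V)$. We say that $G_I$ and $L_I$ \emph{lie over} $J$ when $I\cap\fL'\in AJ$. The isomorphism classes of groups over $J$ are the $B_J$-orbits on $\cI_J$, and those of Lie rings over $J$ are the $A_J$-orbits.

\subsection{The obstruction: invariant $p$-maps}
Put $Z=(\fL_p+J)/J$ and $\bar Z=Z/pZ$. The group $Z$ is the last term $\gamma_p$ of both $G_I$ and $L_I$, for $I\in\cI_J$. The group $\Gamma_J$ acts on $\bar Z$, and $\Lambda$ induces a $\Gamma_J$-equivariant map $V\times V\to\bar Z$. A \emph{$p$-map} for $J$ is a function $\psi\colon V\to\bar Z$ such that
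\[\psi(v+w)=\psi(v)+\psi(w)+\Lambda(v,w)\qquad(v,w\in V).\]

Define an additive map $\mu\colon\fL^+\to\bar Z$ by letting $\mu(a+p^{-1}z)$ be the class of $z$, for $a\in\fL$ and $z\in\fL_p$. Its kernel is
\[\ker\mu=\fL+p^{-1}(J\cap\fL_p).\]
By Fact~\ref{fact:bch}, $\mu(g*h)=\mu(g)+\mu(h)+\Lambda(\bar g,\bar h)$, where bars denote images in $V$. Since $\mu$ vanishes on $\Phi(P)=\fM$, its restriction to $P$ has the form $g\mapsto\lambda(\bar g)$ for a $p$-map $\lambda$.

The $p$-maps therefore form the affine space $\lambda+\Hom(V,\bar Z)$. The group $\Gamma_J$ acts on it by $\psi\mapsto\sigma\psi\sigma^{-1}$. We say that $J$ is \emph{split} if this action has a fixed point.

\begin{proposition}\label{prop:split}
If $J$ is split, there is $\theta\in C$ such that $G_I\mapsto L_{\theta I}$, for $I\in\cI_J$, is a numerical correspondence between the groups over $J$ and the Lie rings over $J$. If $\lambda$ itself is fixed, we may take $\theta=1$.
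\end{proposition}

\begin{proof}
Let $\psi=\lambda+\bar h$ be fixed. Lift $\bar h$ to a linear map $h\colon\fL_1\to\fL_p$, and put $\theta(u)=u+p^{-1}h(u_1)$. Then $\mu\theta(g)=\psi(\bar g)$ for $g\in P$.

Let $\alpha\in A_J$ and $\beta\in B_J$ be congruent. Since $\psi$ is fixed,
\[\mu\theta(\beta g)=\beta\bigl(\mu\theta(g)\bigr)\]
for $g\in P$. The same equation clearly holds for $g\in p^{-1}\fL_p$. Both sides are additive, so by Lemma~\ref{lem:lattice} it holds on $\fL^+$. Hence $\theta\beta\theta^{-1}$ preserves $\ker\mu$, and so does $\alpha$.

Thus $\kappa=\alpha^{-1}\theta\beta\theta^{-1}$ is an element of $C$ that maps each $X_i$ into $\ker\mu$. We can therefore write $\kappa=\kappa_0\kappa_1$, where $\kappa_0\in C_0$ and $\kappa_1(u)=u+c(u_1)$ with $c$ valued in $p^{-1}(J\cap\fL_p)$. For $u\in\fM$ we have $u_1\in p\fL_1$, so $c(u_1)\in J$. Hence $\kappa_1$ fixes every member of $\cI_J$.

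It follows that $\theta\beta\theta^{-1}$ acts on $\cI_J$ as $\alpha\kappa_0$ does, and that $\alpha$ acts as $\theta(\beta\kappa_0^{-1})\theta^{-1}$ does. Since $C_0\subseteq A_J\cap B_J$, the groups $A_J$ and $\theta B_J\theta^{-1}$ induce the same permutations of $\cI_J$. So $I\mapsto\theta I$ carries the $B_J$-orbits bijectively to the $A_J$-orbits. As $AJ=BJ$, we also get $|BI|=|A\theta I|$. Lemma~\ref{lem:orbits} completes the proof.
\end{proof}

\section{Class $p$: Engel groups and the orders $p^{p+1}$ and $p^{p+2}$}\label{sec:classp}

\subsection{Engel groups}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\fE\subseteq\fL_p$ be the $\Z_p$-span of the brackets $[a,{}_{p-1}\,b]$ with $a,b\in\fL$. By Fact~\ref{fact:magnus}, $G_I$ is $(p-1)$-Engel if and only if $\fE\subseteq I\cap\fL'$, and this holds if and only if $L_I$ is $(p-1)$-Engel.

Suppose that $\fE\subseteq J$. Then $\Lambda$ induces the zero map, so $\lambda$ is linear. It vanishes on the $X_i$, so $\lambda=0$. By Proposition~\ref{prop:split}, $G_I\mapsto L_I$ is a numerical correspondence.

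For the exponent, note that $\mu$ vanishes on both $P$ and $\fL$, and that both contain $\fL_p$. By Lemma~\ref{lem:lattice} they have the same image modulo $p^{-1}(J\cap\fL_p)$. So for $e\ge1$ we have $p^eP\subseteq I$ if and only if $p^e\fL\subseteq I$.
\end{proof}

We recall some classical facts, see \cite{VL}. A group of exponent $p$ satisfies $[y,{}_{p-1}\,x]\in\gamma_{p+1}$. Groups of exponent $3$ are $2$-Engel. All $2$-Engel groups and Lie rings have class at most $3$. Theorem~\ref{thm:B} therefore gives the following.

\begin{corollary}
There are numerical correspondences between
\begin{enumerate}
\item finite groups of exponent $p$ and class at most $p$, and finite $(p-1)$-Engel Lie $\F_p$-algebras of class at most $p$;
\item finite $2$-Engel $3$-groups, and $2$-Engel Lie rings of $3$-power order;
\item finite groups of exponent $3$, and finite $2$-Engel Lie $\F_3$-algebras.
\end{enumerate}
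\end{corollary}

\subsection{Order $p^{p+1}$}

\begin{lemma}\label{lem:plane}
Suppose that $|\bar Z|=p$, and that $V$ has a $\Gamma_J$-invariant subspace $R$ of codimension $2$ such that $\Lambda(v,w)\in\bar Z$ depends only on $v+R$ and $w+R$. Then $J$ is split.
\end{lemma}

\begin{proof}
Restrict $\lambda$ to a complement of $R$ and pull the result back along the projection. This gives a $p$-map factoring through $V/R$. Such $p$-maps form a $\Gamma_J$-invariant affine space over $\Hom(V/R,\bar Z)$. The action factors through a subgroup $\Gamma$ of $\GL_2(\F_p)\times\F_p^\times$.

It suffices to find a point fixed by a Sylow $p$-subgroup $S$ of $\Gamma$, since we can then average its images over the cosets of $S$. If $S\ne1$, it is generated by an element $u$ that acts trivially on $\bar Z$ and as $(a,b)\mapsto(a,a+b)$ in suitable coordinates on $V/R$.

Take any $\psi$ in the affine space. The difference $\psi\circ u-\psi$ is linear and vanishes on the line $a=0$. So it equals $(a,b)\mapsto az$ for some $z\in\bar Z$. The $p$-map $(a,b)\mapsto\psi(a,b)-bz$ is then fixed by $u$.
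\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
Fact~\ref{fact:lazard} deals with class less than $p$. This leaves order $p^{p+1}$ and class $p$. The lower central factors then have orders $p^2,p,\ldots,p$, so $d=2$ and $|Z|=p$. Lemma~\ref{lem:plane}, with $R=0$, shows that every $J$ that occurs is split. Now apply Proposition~\ref{prop:split}.
\end{proof}

\begin{remark}
Here $\theta$ is in general nontrivial, and the exponent need not be preserved. For $p=2$ the three-dimensional Heisenberg algebra over $\F_2$ corresponds to the quaternion group. Both have $24$ automorphisms.
\end{remark}

\subsection{Order $p^{p+2}$}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
Let $L=L_I$ have order $p^{p+2}$ and class $p$, and put $J=I\cap\fL'$. We have $|L/L'|\ge p^2$, and each of the other $p-1$ lower central factors has order at least $p$. So $|Z|\in\{p,p^2\}$. We compare the groups and the Lie rings of order $p^{p+2}$ over $J$.

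\smallskip
\emph{The case $|Z|=p$: the numbers are equal.} Here $d\in\{2,3\}$. If $d=2$, then $J$ is split by Lemma~\ref{lem:plane}.

If $d=3$, then $L/L'=V$ and $\gamma_2(L)/\gamma_3(L)$ has order $p$. The bracket induces a nonzero alternating form on $V$. Its radical $R$ is a $\Gamma_J$-invariant line. If $w\in L$ maps into $R$, then $[L,w]\subseteq\gamma_3(L)$. Since $\ad w$ is a derivation, $[\gamma_i(L),w]\subseteq\gamma_{i+2}(L)$ for all $i$. So every bracket of weight $p$ with an entry $w$ vanishes, and $J$ is again split by Lemma~\ref{lem:plane}. In both cases Proposition~\ref{prop:split} applies.

\smallskip
\emph{The case $|Z|=p^2$: there are at most as many groups as Lie rings.} Here $d=2$, $L/L'=V$, and $\gamma_i(L)/\gamma_{i+1}(L)$ has order $p$ for $2\le i\le p-1$. Since $L/L'$ has exponent $p$, so has $Z$. Thus $\bar Z=Z$.

For each $i$ with $2\le i\le p-1$, the elements $x\in V$ with $[\gamma_i(L),x]\subseteq\gamma_{i+2}(L)$ form a proper subspace. This excludes at most $p-2$ of the $p+1$ lines of $V$. So $L$ has generators $s,s'$ that avoid all these subspaces. An element of $L'$ that commutes with $s$ must lie in $Z$. In particular $ps\in Z$, and likewise $ps'\in Z$. Hence $p[s,s']=0$, and it follows that $pL'=0$ and $pL\subseteq Z$.

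Consequently $p\fL'\subseteq J$, and the members of $\cI_J$ of index $p^{p+2}$ are exactly the ideals $I_h$ given by
\[I_h/J=\{pa-h(\bar a): a\in\fL_1\},\qquad h\in\Hom(V,Z).\]
Indeed, the previous paragraph shows that each member has this form for a unique $h$. Conversely each $I_h$ is an ideal, because $[pa,\fL]\subseteq J$ and $Z$ is central, and $I_h\cap\fL'=J$. An element of $A_J$ with image $\sigma\in\Gamma_J$ sends $I_h$ to $I_{\sigma h\sigma^{-1}}$. So the Lie rings are the $\Gamma_J$-orbits on the vector space $\Hom(V,Z)$.

Now let $g=a+p^{-1}z\in P$, with $a\in\fL$ and $z\in\fL_p$. Its $p$-th power is
\[pa+z\equiv h(\bar g)+\lambda(\bar g)\pmod{I_h}.\]
So the $p$-th power map of $G_{I_h}$ is the $p$-map $\lambda+h$. An element $\beta\in B_J$ induces an isomorphism $G_I\to G_{\beta I}$, and isomorphisms respect $p$-th powers. So the groups are the $\Gamma_J$-orbits on the affine space of $p$-maps.

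An element of $\Gamma_J$ fixes either no $p$-map, or exactly as many $p$-maps as elements of $\Hom(V,Z)$. By the Cauchy--Frobenius lemma there are at most as many groups as Lie rings. The inequality is strict as soon as some element of $\Gamma_J$ fixes no $p$-map.

\smallskip
\emph{An ideal $J$ with strict inequality.} Let $L$ be the Lie $\F_p$-algebra with basis $s,s_1,\ldots,s_{p-1},z_1,z_2$, in which the nonzero brackets are given by
\[[s_i,s]=s_{i+1}\ \ (1\le i\le p-2),\qquad [s_{p-1},s]=z_1,\qquad [s_i,s_{p-i}]=(-1)^iz_2\ \ (1\le i\le p-1).\]
The last rule is alternating because $p$ is odd. The only nontrivial instances of the Jacobi identity involve $s,s_i,s_j$ with $i+j=p-1$, and they read $(-1)^{i+1}+(-1)^i=0$. The algebra is generated by $s$ and $s_1$. It has order $p^{p+2}$ and class $p$, and $Z=\langle z_1,z_2\rangle$.

Define an automorphism $u$ by $s\mapsto s+s_1$ and $z_1\mapsto z_1+z_2$, fixing $z_2$ and all the $s_i$. It gives an element of $\Gamma_J$. Suppose that it fixes a $p$-map $\psi$. Then $\psi(s_1)$ is fixed by $u$, so it lies in $\langle z_2\rangle$. Also $\psi(s+s_1)=u\psi(s)\in\psi(s)+\langle z_2\rangle$. Therefore
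\[\Lambda(s,s_1)=\psi(s+s_1)-\psi(s)-\psi(s_1)\in\langle z_2\rangle.\]
But modulo $z_2$, the element $s_1$ lies in an abelian ideal. Only the component of $\Lambda(s,s_1)$ of degree one in $s_1$ survives, and it is $\pm[s_1,{}_{p-1}\,s]=\pm z_1$. This is a contradiction.

Summing over $d$ and over the orbits of the ideals $J$ gives the theorem.
\end{proof}

\section{Beyond class $p$: relations in $p-1$ consecutive layers}\label{sec:window}

In the last proof the groups were counted by $p$-maps, which suggests replacing Lie rings by restricted Lie algebras. With this change the bound on the class can be dropped.

\subsection{The Zassenhaus filtration}
Let $F$ be the free group on $x_1,\ldots,x_d$, and let $D_n=\prod_{ip^j\ge n}\gamma_i(F)^{p^j}$. The following is due to Zassenhaus, Jennings and Lazard, see \cite{Lazard}.

\begin{fact}\label{fact:zass}
Embed $F$ in $\F_p\langle\langle X_1,\ldots,X_d\rangle\rangle$ by $x_k\mapsto1+X_k$. Then $g\in D_n$ if and only if $g-1$ has no terms of degree less than $n$. Taking leading terms identifies $\bigoplus_nD_n/D_{n+1}$ with the free restricted Lie algebra $\cR=\bigoplus_n\cR_n$ on $X_1,\ldots,X_d$.
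\end{fact}

\begin{theorem}\label{thm:C}
Let $r\ge2$ and $m=r+p-1$. There is a bijection between the isomorphism classes of
\begin{itemize}
\item the groups $F/N$ with $D_m\le N\le D_r$, and
\item the restricted Lie algebras $\cR/I$ with $\cR_{\ge m}\subseteq I\subseteq\cR_{\ge r}$.
\end{itemize}
It preserves the order, the order of the automorphism group, and the associated graded restricted Lie algebra.
\end{theorem}

\begin{proof}
Put $W=D_r/D_m$ and $\fv=\cR_{\ge r}/\cR_{\ge m}$. Since $pr\ge m$, the group $W$ has exponent $p$ and class less than $p$. Let $\fw$ be its Lazard Lie algebra. It is filtered by the subgroups $D_j/D_m$, with factors $\cR_j$ for $r\le j<m$.

\smallskip
\emph{Step 1: one group acts on both $\fw$ and $\fv$.} We use the following observation, due to Andreadakis \cite{Andreadakis} for the lower central series. Let $i\ge1$, and let $\varphi$ be a substitution of power series of the form
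\[X_k\mapsto X_k+\delta(X_k)+(\text{higher terms}),\qquad\delta(X_k)\in\cR_{1+i}.\]
Then $\varphi-1$ raises degrees by at least $i$, and its leading part is the derivation $\delta$. By Fact~\ref{fact:zass}, this applies to automorphisms of $F/D_m$ that are trivial modulo $D_{i+1}$. It also applies to automorphisms of $\cR/\cR_{\ge m}$ that are trivial modulo $\cR_{\ge i+1}$.

Taking $i=p-1$, we see that automorphisms that are trivial modulo $D_p$ act trivially on $\fw$, and similarly for $\fv$. Now $F/D_p$ is the Lazard group of the free Lie algebra $\ff=\cR/\cR_{\ge p}$ of class $p-1$. So both actions factor through
\[\bar A=\Aut(F/D_p)=\Aut(\ff).\]
By freeness, both $\Aut(F/D_m)$ and $\Aut(\cR/\cR_{\ge m})$ map onto $\bar A$.

\smallskip
\emph{Step 2: the $\bar A$-modules $\fw$ and $\fv$ are isomorphic.} The group $\bar A$ is generated by $\GL_d(\F_p)$ together with the automorphisms $\exp\delta$, where $\delta$ is a homogeneous derivation of $\ff$ of degree $i$ with $1\le i\le p-2$.

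The scalar subgroup $T=\F_p^\times$ acts on the factor $\cR_j$ by $t\mapsto t^j$. These characters are distinct for the $p-1$ values $r\le j<m$. So $\fw$ is a direct sum of eigenspaces $\fw_j$, each projecting isomorphically onto the factor $\cR_j$. Let $\eta\colon\fw\to\fv$ be the sum of these projections. The group $\GL_d(\F_p)$ commutes with $T$, so it preserves the eigenspaces and commutes with $\eta$.

Let $\rho$ be the action of $\exp\delta$ on $\fw$. Then $(\rho-1)^{p-1}=0$, so $E=\log\rho$ is defined. In $\bar A$ we have
\[t(\exp\delta)t^{-1}=\exp(t^i\delta)=(\exp\delta)^{t^i}\qquad(t\in T),\]
and hence $tEt^{-1}=t^iE$. Thus $E$ maps $\fw_j$ into the sum of those $\fw_{j'}$ with $j<j'<m$ and $j'\equiv j+i\pmod{p-1}$. The only possibility is $j'=j+i$.

So $E$ is homogeneous of degree $i$, and it equals the leading part of $\rho-1$. For $g\in D_j$, the Lazard difference $\rho(g)-g$ agrees with $\rho(g)g^{-1}$ modulo $D_{j+i+1}$. By Step~1 this leading part is therefore $\delta$. The same argument shows that $\exp\delta$ acts on $\fv$ with logarithm $\delta$. Hence $\eta$ commutes with $\exp\delta$, and so with all of $\bar A$.

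\smallskip
\emph{Step 3: normal subgroups correspond to ideals.} The normal subgroups of $F/D_m$ inside $W$ are the subspaces of $\fw$ that are invariant under conjugation by the $x_k$. Indeed, such a subspace is invariant under conjugation by $W$. It is therefore an ideal of $\fw$, and so a subgroup.

Conjugation by $x_k$ has image $\exp(\pm\ad X_k)$ in $\bar A$. By Step~2, $\eta$ carries these normal subgroups onto the subspaces of $\fv$ that are invariant under all $\ad X_k$. These are the ideals of $\cR/\cR_{\ge m}$ inside $\fv$. They are restricted ideals, because the $p$-map sends $\cR_{\ge r}$ into $\cR_{\ge m}$.

Since $r\ge2$, the proof of Lemma~\ref{lem:orbits} applies on both sides. The isomorphism classes are the $\bar A$-orbits, and the orders of the automorphism groups are given by the same formula. Finally, $\eta$ is the identity on the factors $\cR_j$, so the associated graded algebras agree.
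\end{proof}

Taking $r=2$ and letting $d$ vary gives the following.

\begin{corollary}
The isomorphism classes of finite $p$-groups $G$ with
\[\gamma_{p+1}(G)=\gamma_2(G)^p=G^{p^2}=1\]
are in bijection with those of finite restricted Lie $\F_p$-algebras $L$ with
\[\gamma_{p+1}(L)=\gamma_2(L)^{[p]}=L^{[p]^2}=0.\]
The bijection preserves the order and the order of the automorphism group.
\end{corollary}

\subsection{Limitations and open questions}
The proof of Theorem~\ref{thm:A}(2) uses the fact that the automorphisms of $\fL$ act linearly on each non-split family of ideals. We do not know whether the inequality survives in larger orders, where this action can itself be affine. Our method also gives nothing for the groups of maximal class and order $p^{p+2}$.

\begin{question}
\leavevmode
\begin{itemize}
\item Is $f(p^n,p)\le\ell(p^n,p)$ for all $n$, when $p$ is odd?
\item How do $f(p^{p+2},p+1)$ and $\ell(p^{p+2},p+1)$ compare?
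\end{itemize}
\end{question}

\end{document}
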